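\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fin}{\hfill$\blacktriangleleft$}
\setlist[enumerate]{label=(\roman*)}

\title{Stochastic Dominance under Decreasing\\ Absolute and Relative Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We characterize, in terms of distribution functions, when all expected utility maximizers with decreasing absolute risk aversion (DARA) prefer a lottery $F$ to a lottery $G$. Earlier exact tests require equal means (Fishburn and Vickson, 1978) or finitely many crossings (Vickson, 1977). Ours covers all lotteries that every CARA agent can evaluate. Dominance holds if and only if the set where $F$ exceeds $G$ can be covered by disjoint intervals, on each of which third-order inequalities hold after weighting by a single exponential. The same criterion characterizes dominance under decreasing relative risk aversion and under standard risk aversion. We apply it to identify the changes in returns that raise the risky investment of every DARA investor.
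\end{abstract}

\section{Introduction}

Since Pratt (1964) and Arrow (1965), decreasing absolute risk aversion (DARA) has been the standard hypothesis on how risk attitudes vary with wealth. Stochastic dominance translates hypotheses of this kind into conditions on distribution functions. The translation is classical for increasing and for concave utility (Hadar and Russell, 1969; Hanoch and Levy, 1969; Rothschild and Stiglitz, 1970). With DARA in mind, Whitmore (1970) introduced third-order dominance. His condition is sufficient for all DARA agents to agree, and it is necessary when the lotteries have the same mean (Bawa, 1975; Fishburn and Vickson, 1978). With unequal means it is not necessary. For that case the literature offers a dynamic program, valid under finiteness assumptions on atoms and crossings (Vickson, 1977), and linear approximations (Post, Fang, and Kopa, 2015). To our knowledge, the problem of finding an exact integral condition for general lotteries has remained open. This paper solves it.

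The classical rules come from writing each utility function as a \emph{mixture} of simple ones. We show that no smaller closed family can play this role for DARA. We rely instead on the fact that a DARA marginal utility is an \emph{upper envelope} of marginal utilities with constant absolute risk aversion (CARA). Accordingly, our condition uses different CARA benchmarks at different levels of wealth.

\paragraph{Balanced intervals.} Let $F$ and $G$ be distribution functions and put $\Delta=G-F$. We call an open interval $I$ \emph{balanced} if there is $c\ge0$ such that, for all $y\in\R$,
\[
\int_I (y-x)^+e^{-cx}\Delta(x)\dd x\ge0
\qquad\text{and, if $c>0$,}\qquad
\int_I (x-y)^+e^{-cx}\Delta(x)\dd x\ge0 .
\]
For $I=\R$ and $c=0$ this is third-order dominance. On a balanced interval, the gains from replacing $G$ with $F$ outweigh the losses for every DARA agent. Whether an interval is balanced is decided by comparing two numbers (Lemma \ref{lem:thresholds}).

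\paragraph{Decreasing absolute risk aversion.} Theorem \ref{thm:dara}, our main result, states that all DARA agents prefer $F$ to $G$ if and only if the set $\{F>G\}$ is covered, up to a null set, by disjoint balanced intervals. The lotteries may be unbounded, may have infinite means, and may cross infinitely often. We only ask that every CARA agent can evaluate them, which is automatic if they are bounded below.

The substance of the theorem is necessity. Different agents might be expected to offset a given loss against different gains. In fact one division of the wealth line works for all of them, and one exponential weight suffices on each piece. When $\{F>G\}$ consists of finitely many intervals, the division is found by a recursion on scalars (Proposition \ref{prop:finite}). No bound on the number of pieces holds in general (Proposition \ref{prop:sharp}).

\paragraph{Relative risk aversion and prudence.} In logarithmic wealth, the criterion characterizes dominance under decreasing relative risk aversion (Theorem \ref{thm:drra}). Applied to the iterated integrals of $\Delta$, it characterizes dominance under the standard risk aversion of Kimball (1993) and under its higher-degree analogues (Theorem \ref{thm:higher}).

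\paragraph{Portfolio application.} Gollier (1995) identified the changes in the distribution of returns that raise the risky investment of all risk averse investors. Proposition \ref{prop:portfolio} answers the same question for DARA investors. The resulting condition is strictly weaker than his.

\paragraph{Related literature.} The closest work is that of Vickson (1975a, 1975b, 1977), who introduced DARA dominance and recognized the role of piecewise CARA utility. Vickson (1975b) treats lotteries on an equally spaced grid. Vickson (1977) gives necessary and sufficient tests for lotteries that are bounded below, have finite means and locally finitely many atoms, and whose distribution functions cross finitely often. The form of these tests depends on the number of crossings, and the general one is carried out by dynamic programming. Theorem \ref{thm:dara} drops all of these restrictions and has the same form in all cases. It is also a dual statement: rather than searching for a dissenting agent, it provides a certificate that there is none.

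Post, Fang, and Kopa (2015) test DARA dominance on discrete and polyhedral choice sets through a local linear approximation, and Post (2016) develops linear tests for standard risk aversion. Denuit and Liu (2014) extend the equal-means theorem to higher degrees under restrictions on moments, which Theorem \ref{thm:higher} does not need. Meyer (1977) studies dominance when risk aversion is bounded but not necessarily monotone. Gollier and Kimball (2018) discuss which comparisons of risks can be solved by passing to a basis of test functions, and which cannot. Proposition \ref{prop:sharp}(ii) is in the spirit of that discussion. We include it to explain the form of our criterion, and claim no priority for it. On the portfolio problem, see also Hollifield and Kraus (2009).

Our proofs use three known devices. We linearize a ratio as in Dinkelbach (1967). We read the solution of a monotone linear problem from the minima of a primitive, as in the ironing of Myerson (1981). We split the line into the components on which a second primitive exceeds its minimum, as Beiglb\"ock and Juillet (2016) do for the convex order.

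\section{Mathematical preliminaries}

The terms \emph{increasing} and \emph{decreasing} are meant in the weak sense. We write $z^+=\max\{z,0\}$ and $z^-=(-z)^+$. Integrals with no domain are over $\R$, and ``a.e.'' refers to Lebesgue measure. Intervals are nondegenerate and may be unbounded.

A \emph{lottery} is a distribution function $F$ on $\R$ such that $\int e^{-cx}\dd F(x)<\infty$ for all $c>0$. Every distribution that is bounded below is a lottery, and so is every normal distribution. Let $\D$ be the set of measurable functions $D:\R\to\R$ such that
\[
\int e^{-cx}|D(x)|\dd x<\infty\qquad\text{for all }c>0 .
\]
For $D\in\D$, $c>0$, and $y\in\R$, the functions $|x|e^{-cx}D(x)$ and $(y-x)^+D(x)$ are integrable. If $F$ and $G$ are lotteries, then $\Delta=G-F$ belongs to $\D$, because $\int e^{-cx}F(x)\dd x=c^{-1}\int e^{-cx}\dd F(x)$.

For an open interval $J$, let $\M(J)$ be the set of positive, decreasing functions $m$ on $J$ such that $\log m$ is convex. Put $\M=\M(\R)$. The \emph{index} of $m$ is minus the right derivative of $\log m$. It is nonnegative and decreasing. For $0<\alpha<\beta<\infty$, let $\M[\alpha,\beta]$ consist of the $m\in\M$ whose index takes values in $[\alpha,\beta]$. Such functions satisfy
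\begin{equation}\label{eq:bound}
m(x)\le m(0)\big(e^{-\alpha x}+e^{-\beta x}\big).
\end{equation}
The union of all the sets $\M[\alpha,\beta]$ is denoted by $\M_0$. Since sums of log-convex functions are log-convex, $\M_0$ is closed under sums and positive multiples.

A continuous utility function $u$ on an interval $J$ is \emph{DARA} if $u'\in\M(\operatorname{int}J)$. The index of $u'$, written $A_u$, is the Arrow--Pratt coefficient of absolute risk aversion. We say that $F$ \emph{DARA-dominates} $G$ if $\int u\dd F\ge\int u\dd G$ for every DARA function $u:\R\to\R$ that is integrable under both lotteries.

Suppose that $J$ has probability one under two distribution functions $F$ and $G$. Let $u$ be continuous and increasing on $J$, continuously differentiable in its interior, and integrable under both. Fubini's theorem gives
\begin{equation}\label{eq:parts}
\int_J u'(x)|\Delta(x)|\dd x<\infty
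\qquad\text{and}\qquad
\int u\dd F-\int u\dd G=\int_J u'(x)\Delta(x)\dd x .
\end{equation}
We therefore refer to $\Delta^+$ as the \emph{gains} and to $\Delta^-$ as the \emph{losses}.

\section{Balanced intervals}

Fix $D\in\D$. For an open interval $I$ and a coefficient $c\ge0$, consider the conditions
\begin{align}
\int_I (y-x)^+e^{-cx}D(x)\dd x&\ge0\quad\text{for all }y\in\R,\tag{L}\label{L}\\
\int_I (x-y)^+e^{-cx}D(x)\dd x&\ge0\quad\text{for all }y\in\R.\tag{U}\label{U}
\end{align}
Condition \eqref{U} is only considered for $c>0$.

\begin{definition}[balanced cover]
The interval $I$ is \emph{$c$-balanced} if \eqref{L} holds and, in case $c>0$, \eqref{U} holds as well. It is \emph{balanced} if it is $c$-balanced for some $c\ge0$. A \emph{balanced cover} of $D$ is a family of pairwise disjoint balanced intervals such that $D\ge0$ a.e.\ outside their union. The cover is \emph{ordered} if the coefficients can be chosen to decrease from left to right.
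\end{definition}

A cover may be empty, finite, or countably infinite. To interpret the definition, take as a benchmark the CARA agent with marginal utility $e^{-cx}$. Condition \eqref{L} ensures that gains exceed losses on $I$ for DARA agents who are everywhere more risk averse than the benchmark. Condition \eqref{U} does the same for those who are everywhere less risk averse. Together they also cover the agents whose risk aversion crosses $c$.

The two conditions are monotone in $c$, in opposite directions. With $\inf\emptyset=\infty$, define
\[
\underline c(I)=\inf\{c\ge0:\eqref{L}\text{ holds}\},\qquad
\overline c(I)=\sup\big(\{0\}\cup\{c>0:\eqref{U}\text{ holds}\}\big).
\]

\begin{lemma}\label{lem:thresholds}
Let $D\in\D$ and let $I$ be an open interval. The following are equivalent
\begin{enumerate}
\item $I$ is balanced.
\item $\underline c(I)<\infty$ and $\underline c(I)\le\overline c(I)$.
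\end{enumerate}
In this case, $\int_I mD\ge0$ for every $m\in\M$ such that $\int_I m|D|<\infty$.
\end{lemma}

\subsection{Balanced covers and classical dominance rules}

The familiar rules correspond to the simplest covers of $\Delta$.
\begin{itemize}
\item[-] \emph{First-order dominance} says that the empty family is a balanced cover.
\item[-] \emph{Third-order dominance} says that $\int(y-x)^+\Delta(x)\dd x\ge0$ for all $y$, that is, that $\R$ is $0$-balanced. On the whole line, the usual inequality between the means follows by letting $y\to\infty$.
\end{itemize}
A balanced cover relaxes third-order dominance in two ways. The benchmark need not be risk neutral, and it may change with wealth. We show next that these two relaxations account exactly for DARA.

\section{Decreasing absolute risk aversion}

\begin{theorem}\label{thm:dara}
Let $F$ and $G$ be lotteries. The following are equivalent
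\begin{enumerate}
\item $F$ DARA-dominates $G$.
\item $G-F$ has a balanced cover.
\item $G-F$ has an ordered balanced cover.
\end{enumerate}
If an interval $J$ has probability one under both lotteries, these conditions are also equivalent to $\int u\dd F\ge\int u\dd G$ for all DARA functions $u:J\to\R$ integrable under both.
\end{theorem}

The last statement allows for logarithmic and power utility. It also shows that the order does not depend on the interval on which utility is defined.

The idea behind necessity is as follows. Restrict risk aversion to a compact range, and consider the agent with the smallest ratio of gains to losses. The first-order condition for this agent divides the line into intervals on which she is CARA, and yields \eqref{L} and \eqref{U} at her own coefficient, except at the two ends of the range. Thus a single agent supplies a division that is valid for everyone. Without bounds on risk aversion such an agent need not exist, but a limit of the divisions does. The result for bounded risk aversion is Proposition \ref{prop:bounded} in Appendix \ref{app:A}.

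\begin{example}[two benchmarks]\label{ex:two}
Let $F$ pay $1,3,4,6$ with probabilities $\frac7{24},\frac8{24},\frac5{24},\frac4{24}$, and let $G$ pay $0,2,5$ with probabilities $\frac1{24},\frac{15}{24},\frac8{24}$. On the unit intervals $[0,1),\dots,[5,6)$, the function $24\Delta$ takes the values
\[
1,\ -6,\ 9,\ 1,\ -4,\ 4 .
\]
Third-order dominance fails, since $24\int(3-x)^+\Delta(x)\dd x=-2$. On the other hand, for every convex $\psi$,
\begin{align*}
24\int_0^3\psi(x)3^{-x}\Delta(x)\dd x&=\int_0^1 3^{-x}\big[\psi(x)-2\psi(x+1)+\psi(x+2)\big]\dd x\ge0,\\
24\int_3^6\psi(x)2^{-x}\Delta(x)\dd x&=\int_3^4 2^{-x}\big[\psi(x)-2\psi(x+1)+\psi(x+2)\big]\dd x\ge0 .
\end{align*}
Hence $(0,3)$ is balanced with $c=\log3$, and $(3,6)$ is balanced with $c=\log2$. It follows that $F$ DARA-dominates $G$. \fin
\end{example}

\begin{remark}
Theorem \ref{thm:dara} contains the equal-means theorem of Fishburn and Vickson (1978). Suppose that $F$ DARA-dominates $G$ and that the means are finite and equal. Then $\int\Delta=0$, so Lemma \ref{lem:thresholds} with $m\equiv1$ forces $\int_I\Delta=0$ for each member $I$ of a balanced cover. By Lemma \ref{lem:rigid} in Appendix \ref{app:A}, $\Delta$ vanishes a.e.\ on every member with a positive coefficient. Adding \eqref{L} over the remaining members gives third-order dominance. \fin
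\end{remark}

When the losses occupy finitely many intervals, a cover can be constructed from left to right. Suppose that $\Delta<0$ a.e.\ on the intervals $N_j=(p_j,q_j)$, $j=1,\dots,n$, where $q_j\le p_{j+1}$, and that $\Delta\ge0$ a.e.\ elsewhere. Set $p_{n+1}=\infty$ and $\tau_0=-\infty$. For $j=1,\dots,n$, let
\[
\tau_j=\inf\big\{t\in[q_j,p_{j+1}]:(\tau_i,t)\text{ is balanced for some }i<j\text{ such that }\tau_i\text{ is defined}\big\}.
\]
We leave $\tau_j$ undefined if this set is empty. The value $\tau_n=\infty$ is allowed.

\begin{proposition}\label{prop:finite}
In this setting, the following are equivalent
\begin{enumerate}
\item $F$ DARA-dominates $G$.
\item $\tau_n$ is defined.
\item $G-F$ has a balanced cover with at most $n$ members.
\end{enumerate}
\end{proposition}

The recursion involves at most $n(n+1)/2$ pairs $(i,j)$. For each pair, being balanced is monotone in $t\in[q_j,p_{j+1}]$, and Lemma \ref{lem:thresholds} decides it by comparing two thresholds.

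Unlike the classical rules, Theorem \ref{thm:dara} asks for the existence of a cover. The next result shows that the size of the cover cannot be bounded, and that the criterion cannot be replaced by a smaller closed family of test utilities.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item For every $n$ there are finitely supported lotteries such that $F$ DARA-dominates $G$ and every balanced cover of $G-F$ has at least $n$ members.
\item Let $\mathcal V$ be a set of DARA functions on $\R$. Suppose that, for finitely supported lotteries, $F$ DARA-dominates $G$ whenever $\int v\dd F\ge\int v\dd G$ for all $v\in\mathcal V$. Then for every DARA function $u$ on $\R$ there are $v_k\in\mathcal V$ such that $A_{v_k}\to A_u$ at every continuity point of $A_u$.
\end{enumerate}
\end{proposition}

\section{Relative risk aversion and prudence}

A utility function $u:(0,\infty)\to\R$ displays \emph{decreasing relative risk aversion} (DRRA) if $z\mapsto u'(e^z)$ belongs to $\M$. For twice differentiable $u$ with $u'>0$, this means that $-xu''(x)/u'(x)$ is nonnegative and decreasing. The benchmarks are now agents with constant relative risk aversion.

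\begin{theorem}\label{thm:drra}
Let $F$ and $G$ be distributions on $(0,\infty)$ with finite moments of every real order $p<1$. The following are equivalent
\begin{enumerate}
\item $\int u\dd F\ge\int u\dd G$ for every DRRA function $u$ integrable under both.
\item The set $\{F>G\}$ is covered, up to a null set, by disjoint open intervals $I\subseteq(0,\infty)$, each of which admits $c\ge0$ such that, for all $y>0$,
\[
\int_I\Big(\log\frac yx\Big)^+x^{-c}\Delta(x)\dd x\ge0
\qquad\text{and, if $c>0$,}\qquad
\int_I\Big(\log\frac xy\Big)^+x^{-c}\Delta(x)\dd x\ge0 .
\]
\end{enumerate}
\end{theorem}

We turn to higher degrees. For $n\ge2$, let $\mathcal U_n$ be the set of $n$ times differentiable functions $u:\R\to\R$ such that
\[
(-1)^{j+1}u^{(j)}\ge0\quad\text{for }1\le j<n,\qquad (-1)^{n+1}u^{(n)}\in\M .
\]
The set $\mathcal U_2$ consists of the increasing functions with $u''<0$ and decreasing absolute prudence. On an unbounded domain these functions are DARA, so $\mathcal U_2$ describes standard risk aversion (Kimball, 1993). The set $\mathcal U_3$ corresponds to decreasing absolute temperance. Define the iterated integrals
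\[
\Delta_n(z)=\int_{-\infty}^z\frac{(z-x)^{n-2}}{(n-2)!}\,\Delta(x)\dd x .
\]

\begin{theorem}\label{thm:higher}
Let $F$ and $G$ be lotteries and let $n\ge2$. Then $\Delta_n\in\D$, and the following are equivalent
\begin{enumerate}
\item $\int u\dd F\ge\int u\dd G$ for every $u\in\mathcal U_n$ integrable under both.
\item $\Delta_n$ has a balanced cover.
\end{enumerate}
\end{theorem}

Recall that $n$th-order dominance is the requirement $\Delta_n\ge0$. Theorem \ref{thm:higher} states exactly which violations of this requirement the agents in $\mathcal U_n$ tolerate.

\section{A portfolio application}

\paragraph{The problem.} An investor has wealth $\omega\in\R$ and a strictly concave DARA utility function $u:\R\to\R$. She invests an amount $\theta\ge0$ in an asset whose excess return has density $f$. All returns in this section are bounded below and have a finite, positive mean. Her marginal expected utility
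\[
M_f(\theta)=\int x\,u'(\omega+\theta x)f(x)\dd x
\]
is continuous and strictly decreasing in $\theta$. Her \emph{demand} is $\theta_f=\sup\{\theta\ge0:M_f(\theta)\ge0\}$, which is the optimal investment whenever it is finite.

\paragraph{Changes in returns.} By Gollier (1995), all risk averse investors demand at least as much under $f$ as under $g$ if and only if there is a scalar $\gamma$ such that
\begin{equation}\label{eq:central}
\int_{-\infty}^y x\big(f(x)-\gamma g(x)\big)\dd x\ge0\qquad\text{for all }y .
\end{equation}
The counterpart for DARA investors is the following.

\begin{proposition}\label{prop:portfolio}
Let $f$ and $g$ be densities of excess returns. The following are equivalent
\begin{enumerate}
\item $\theta_f\ge\theta_g$ for every strictly concave DARA investor and every level of wealth.
\item There is $\gamma\ge0$ such that $x\mapsto x\big(f(x)-\gamma g(x)\big)$ has a balanced cover.
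\end{enumerate}
\end{proposition}

\begin{example}[DARA investors agree, risk averse investors do not]
Let $g$ be the uniform density on $[-3,4]$. Let $D$ equal $1$, $-6$, and $9$ on $(1,2)$, $(2,3)$, and $(3,4)$, and zero elsewhere. For small $\varepsilon>0$, put
\[
\gamma=1-\varepsilon\int_1^4\frac{D(x)}x\dd x,\qquad f(x)=\gamma g(x)+\varepsilon\frac{D(x)}x .
\]
Then $f$ is a density with positive mean, and $x(f-\gamma g)=\varepsilon D$. As in Example \ref{ex:two}, the interval $(1,4)$ is balanced with $c=\log3$. Hence every DARA investor demands at least as much under $f$. However, $\int_{-\infty}^3xg=0$ and $\int_{-\infty}^3xf=-5\varepsilon$, so \eqref{eq:central} fails at $y=3$ for every choice of the scalar. \fin
\end{example}

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

Appendix \ref{app:A} describes the functions $D\in\D$ that have a nonnegative integral against all decreasing log-convex functions. Appendix \ref{app:B} derives the results of the main text from this description.

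\subsection{Mathematical appendix}\label{app:A}

Throughout Appendix \ref{app:A}, we fix $D\in\D$.

\subsubsection{Toolkit lemmas}

The first lemma is a version of the classical description of the convex order.

\begin{lemma}\label{lem:convex}
Let $I$ be an open interval, $c\ge0$, and $\psi:\R\to[0,\infty)$ a convex function with $\int_I\psi e^{-cx}|D|<\infty$. Then $\int_I\psi e^{-cx}D\ge0$ in each of the following cases
\begin{enumerate}
\item \eqref{L} holds and $\psi$ is decreasing.
\item $c>0$, \eqref{U} holds, and $\psi$ is increasing.
\item $c>0$ and both \eqref{L} and \eqref{U} hold.
\end{enumerate}
In particular, if $I$ is balanced, then $\int_I mD\ge0$ for all $m\in\M$ with $\int_I m|D|<\infty$.
\end{lemma}

\begin{proof}
Put $\kappa(x)=\mathbf 1_I(x)e^{-cx}D(x)$. In case (i), write
\[
\psi(x)=b+\int(y-x)^+\nu(\mathrm dy),
\]
where $b=\lim_{x\to\infty}\psi(x)\ge0$ and $\nu$ is the second derivative of $\psi$, a nonnegative measure. By Fubini's theorem and \eqref{L}, the second term has a nonnegative integral against $\kappa$. If $b>0$, then $\kappa$ is integrable. The functions $(y-x)^+/y$ converge to $1$ as $y\to\infty$ and are bounded by $1+x^-$ for $y\ge1$. So \eqref{L} and dominated convergence give $\int\kappa\ge0$. This proves (i).

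Case (ii) is the mirror image of (i); here $x^+\kappa(x)$ is integrable because $c>0$. In case (iii), we may assume that $\psi$ is not monotone, so that it has a minimizer $x_0$. Apply (i) to $\psi_1(x)=\psi(\min\{x,x_0\})$ and (ii) to $\psi-\psi_1$.

For the last claim, let $I$ be $c$-balanced and take $\psi(x)=m(x)e^{cx}$. This function is log-convex, hence convex, and it is decreasing if $c=0$.
\end{proof}

\begin{lemma}\label{lem:limits}
Let $I_n$ be open intervals whose endpoints converge in $[-\infty,\infty]$ to those of an open interval $I$. Let $c_n\in[0,\infty)$ converge to $c\in[0,\infty]$.
\begin{enumerate}
\item If $c<\infty$ and \eqref{L} holds at $(I_n,c_n)$ for large $n$, then it holds at $(I,c)$.
\item If $0<c<\infty$ and \eqref{U} holds at $(I_n,c_n)$ for large $n$, then it holds at $(I,c)$.
\item If $c=\infty$ and \eqref{U} holds at $(I_n,c_n)$ for large $n$, then $D\ge0$ a.e.\ on $I$.
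\end{enumerate}
\end{lemma}

\begin{proof}
The indicators of $I_n$ converge a.e.\ to that of $I$. Parts (i) and (ii) follow by dominated convergence, with the respective bounds
\[
(y-x)^+\big(1+e^{-(c+1)x}\big)|D(x)|\qquad\text{and}\qquad(x-y)^+\big(e^{-cx/2}+e^{-2cx}\big)|D(x)| .
\]
For (iii), let $\eta\ge0$ be a $C^2$ function with compact support and let $h=\varepsilon+\eta$, where $\varepsilon>0$. The first two derivatives of $e^{kx}h(x)$ are $e^{kx}(kh+h')$ and $e^{kx}(k^2h+2kh'+h'')$. Both are positive for large $k$, because $h\ge\varepsilon$ and $h',h''$ are bounded. Taking $k=c_n-1$ in Lemma \ref{lem:convex}(ii), we get $\int_{I_n}he^{-x}D\ge0$ for large $n$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives $\int_I\eta e^{-x}D\ge0$. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $I$ be $c$-balanced, and let $m\in\M$ satisfy $\int_Im|D|<\infty$ and $\int_ImD=0$. If the index of $m$ equals a constant $c'\ne c$ on an open interval $I'\subseteq I$, then $D=0$ a.e.\ on $I'$.
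\end{lemma}

\begin{proof}
On $I'$, the convex function $\psi(x)=m(x)e^{cx}$ is a positive multiple of $e^{(c-c')x}$. There it has a positive second derivative and, if $c=0$, a negative first derivative. Let $\eta$ be a $C^2$ function with compact support in $I'$. For small $\varepsilon>0$, the functions $\psi\pm\varepsilon\eta$ are nonnegative and convex, and they are decreasing if $c=0$. Lemma \ref{lem:convex} gives $\pm\int\eta e^{-cx}D\ge0$. So this integral vanishes for every $\eta$.
\end{proof}

\subsubsection{Bounded indices}

\begin{proposition}\label{prop:bounded}
Let $0<\alpha<\beta<\infty$. The following are equivalent
\begin{enumerate}
\item $\int mD\ge0$ for all $m\in\M[\alpha,\beta]$.
\item There is a family $\mathcal I$ of disjoint open intervals, with coefficients $c_I\in[\alpha,\beta]$ decreasing from left to right, such that $D\ge0$ a.e.\ outside their union, \eqref{L} holds at $(I,c_I)$ whenever $c_I<\beta$, and \eqref{U} holds at $(I,c_I)$ whenever $c_I>\alpha$.
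\end{enumerate}
Moreover, for any family as in (ii),
\begin{equation}\label{eq:each}
\int_I mD\ge0\qquad\text{for all }I\in\mathcal I\text{ and }m\in\M[\alpha,\beta].
\end{equation}
\end{proposition}

\begin{proof}
(ii) implies (i). Let $m\in\M[\alpha,\beta]$. By \eqref{eq:bound}, $mD$ is integrable. The function $m(x)e^{c_Ix}$ is convex. It is decreasing if $c_I=\alpha$ and increasing if $c_I=\beta$. In every case Lemma \ref{lem:convex} gives \eqref{eq:each}. Summing over $\mathcal I$ gives (i).

(i) implies (ii). If $D\ge0$ a.e., take the empty family. Otherwise we argue in four steps.

\medskip\noindent\emph{Step 1: the smallest ratio of gains to losses.} Let $\Phi$ be the set of convex functions $\varphi:\R\to\R$ with $\varphi(0)=0$ and slopes in $[-\beta,-\alpha]$. The set $\Phi$ is convex. By the Arzel\`a--Ascoli theorem, it is compact for locally uniform convergence. By \eqref{eq:bound} and dominated convergence, the ratio
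\[
\varphi\mapsto\frac{\int e^{\varphi}D^+}{\int e^{\varphi}D^-}
\]
is continuous on $\Phi$. Let $\lambda$ be its minimum, attained at $\varphi_*$. By (i), $\lambda\ge1$. Define
\[
\kappa=e^{\varphi_*}\big(D^+-\lambda D^-\big).
\]
Then $\int(1+|x|)|\kappa(x)|\dd x<\infty$ and $\int\kappa=0$. Since $\lambda\ge1$,
\begin{equation}\label{eq:slack}
e^{\varphi_*}D\ge\kappa .
\end{equation}

\noindent\emph{Step 2: the first-order condition.} Let $\varphi\in\Phi$ and $\varepsilon\in(0,1]$. Since $\varphi_*+\varepsilon(\varphi-\varphi_*)\in\Phi$, the definition of $\lambda$ and the equality $\int\kappa=0$ give
\[
\int\frac{e^{\varepsilon(\varphi-\varphi_*)}-1}{\varepsilon}\,\kappa\ge0 .
\]
The integrand is bounded in absolute value by $\lambda\beta|x|(e^{-\alpha x}+e^{-\beta x})|D(x)|$. Letting $\varepsilon\to0$, we obtain $\int\varphi\kappa\ge\int\varphi_*\kappa$.

Let $W(x)=\int_{-\infty}^x\kappa=-\int_x^\infty\kappa$. This function is continuous and integrable, and it vanishes at $\pm\infty$. The elements of $\Phi$ are the functions $\varphi(x)=-\int_0^xA$, where $A:\R\to[\alpha,\beta]$ is decreasing. For these, Fubini's theorem gives $\int\varphi\kappa=\int AW$. Hence the index $A_*$ of $e^{\varphi_*}$ minimizes $\int AW$ among all decreasing $A:\R\to[\alpha,\beta]$.

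\medskip\noindent\emph{Step 3: the intervals.} Define $H(y)=\int_{-\infty}^yW$ for $y\in[-\infty,\infty]$. The function $H$ is continuous on this compact interval. Let $K\subseteq[-\infty,\infty]$ be its set of minimizers, which is nonempty and closed. For $A$ as above, put $t_A(r)=\sup\{x:A(x)>r\}$, with $\sup\emptyset=-\infty$. Since $A(x)=\alpha+\int_\alpha^\beta\mathbf 1_{\{A(x)>r\}}\dd r$, we have
\[
\int AW=\alpha H(\infty)+\int_\alpha^\beta H\big(t_A(r)\big)\dd r .
\]
If $A$ equals $\beta$ to the left of a point of $K$ and $\alpha$ to its right, the last integral is $(\beta-\alpha)\min H$. The optimality of $A_*$ therefore implies
\begin{equation}\label{eq:contact}
t_{A_*}(r)\in K\qquad\text{for a.e. }r\in(\alpha,\beta).
\end{equation}

Let $\mathcal I$ be the family of connected components of the open set $\R\setminus K$, and let $I=(s,t)\in\mathcal I$. Suppose that $x<x'$ belong to $I$ and that $A_*(x)>A_*(x')$. Then $t_{A_*}(r)\in[x,x']\subseteq I$ for every $r$ strictly between these two values, contradicting \eqref{eq:contact}. So $A_*$ equals a constant $c_I$ on $I$. These constants decrease from left to right.

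We claim that
\begin{equation}\label{eq:ends}
c_I<\beta\ \Longrightarrow\ s\in K,\qquad\qquad c_I>\alpha\ \Longrightarrow\ t\in K .
\end{equation}
Finite endpoints of $I$ always belong to $K$. If $s=-\infty$ and $c_I<\beta$, then $t_{A_*}(r)=-\infty$ for all $r\in(c_I,\beta)$, so $s\in K$ by \eqref{eq:contact}. If $t=\infty$ and $c_I>\alpha$, then $t_{A_*}(r)=\infty$ for all $r\in(\alpha,c_I)$, so $t\in K$.

\medskip\noindent\emph{Step 4: the inequalities.} Since $H'=W$, we have $W=0$ on $K\cap\R$. The derivative of an absolutely continuous function vanishes a.e.\ on each of its level sets. Hence $\kappa=0$, and so $D=0$, a.e.\ on $K\cap\R$.

Let $I=(s,t)\in\mathcal I$. Then $W(s)=W(t)=0$, whether the endpoints are finite or not. So $\mathbf 1_I\kappa$ has integral zero and primitive $\mathbf 1_IW$. For $y\in\R$, let $\hat y=\min\{\max\{y,s\},t\}$. By Fubini's theorem,
\begin{align*}
\int_I(y-x)^+\kappa(x)\dd x&=\int_{-\infty}^y\mathbf 1_IW=H(\hat y)-H(s),\\
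\int_I(x-y)^+\kappa(x)\dd x&=-\int_y^\infty\mathbf 1_IW=H(\hat y)-H(t).
\end{align*}
By \eqref{eq:ends}, the first expression is nonnegative if $c_I<\beta$, and the second is nonnegative if $c_I>\alpha$. On $I$, the function $e^{\varphi_*}$ is a positive multiple of $e^{-c_Ix}$. Therefore \eqref{eq:slack} turns these inequalities into \eqref{L} and \eqref{U}, respectively.
\end{proof}

\subsubsection{Unbounded indices}

\begin{proposition}\label{prop:cone}
The following are equivalent
\begin{enumerate}
\item $\int mD\ge0$ for all $m\in\M_0$.
\item $D$ has an ordered balanced cover.
\item $D$ has a balanced cover.
\item If $J$ is an open interval outside which $D=0$ a.e., then $\int_JmD\ge0$ for all $m\in\M(J)$ with $\int_Jm|D|<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (ii) implies (iii). Taking $J=\R$ and using \eqref{eq:bound} shows that (iv) implies (i).

(iii) implies (iv). If $J=\R$, apply Lemma \ref{lem:convex} to each member of the cover and sum. For general $J$, let $m\in\M(J)$ have index $A$, and let $(z_i)$ be a dense sequence in $J$. Define
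\[
m_k(x)=\max_{i\le k}\ m(z_i)\,e^{-A(z_i)(x-z_i)},\qquad x\in\R .
\]
Then $m_k\in\M$, and $m_k\uparrow m$ on $J$ by the convexity of $\log m$. The case $J=\R$ gives $\int m_kD\ge0$. Dominated convergence gives $\int_JmD\ge0$.

(i) implies (ii). For $n\ge2$, let $\mathcal I_n$ be a family as in Proposition \ref{prop:bounded}(ii) with $\alpha=1/n$ and $\beta=n$. Let $Z_n$ be the complement of its union. For each rational $q$, let $s_n(q)$, $t_n(q)$, and $c_n(q)$ be the endpoints and the coefficient of the member of $\mathcal I_n$ that contains $q$. If $q\in Z_n$, set $s_n(q)=t_n(q)=q$ and $c_n(q)=1$. By a diagonal argument, we can pass to a subsequence along which, for every rational $q$,
\[
s_n(q)\to s(q),\qquad t_n(q)\to t(q),\qquad c_n(q)\to c(q)
\]
in the extended real line. Let $\mathcal I$ be the family of the nonempty sets $I(q)=(s(q),t(q))$.

If $I(q)$ and $I(q')$ intersect, then $q$ and $q'$ belong to the same member of $\mathcal I_n$ for all large $n$. In that case $I(q)=I(q')$ and $c(q)=c(q')$. So $\mathcal I$ is a family of disjoint intervals with well-defined coefficients. The coefficients decrease from left to right, because this holds for each $n$.

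Let $I(q)\in\mathcal I$. If $c(q)<\infty$, then $c_n(q)<n$ for large $n$, so \eqref{L} holds along the sequence. If $c(q)>0$, then $c_n(q)>1/n$ for large $n$, so \eqref{U} holds along the sequence. By Lemma \ref{lem:limits}, $I(q)$ is $c(q)$-balanced when $c(q)<\infty$, and $D\ge0$ a.e.\ on $I(q)$ when $c(q)=\infty$.

It remains to show that $D\ge0$ a.e.\ on the complement $Z$ of the union of $\mathcal I$. First, each $x\in Z$ is a limit of points $z_n\in Z_n$. Otherwise there would be $\delta>0$ such that, for infinitely many $n$, the interval $(x-\delta,x+\delta)$ lies in a single member of $\mathcal I_n$. For a rational $q$ in this interval we would then have $x\in I(q)$, a contradiction.

Next, let $S(x)=\int_{-\infty}^xe^{-z}D(z)\dd z$. If $z<z'$ belong to $Z_n$, then $(z,z')$ is a union of members of $\mathcal I_n$ and of a subset of $Z_n$. Since $e^{-x}\in\M[1/n,n]$, inequality \eqref{eq:each} gives $S(z)\le S(z')$. Thus $S$ is increasing on each $Z_n$. By continuity and the previous paragraph, $S$ is increasing on $Z$. Almost every $x\in Z$ is an accumulation point of $Z$ at which $S'(x)=e^{-x}D(x)$. At such points $D(x)\ge0$.

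We conclude that the members of $\mathcal I$ with a finite coefficient form an ordered balanced cover.
\end{proof}

\subsection{Proofs of the results in the main text}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:thresholds}]
If \eqref{L} holds at $c$ and $c'>c$, apply Lemma \ref{lem:convex}(i) to $\psi(x)=(y-x)^+e^{-(c'-c)x}$. This shows that \eqref{L} holds at $c'$. If \eqref{U} holds at $c$ and $0<c'<c$, apply Lemma \ref{lem:convex}(ii) to $\psi(x)=(x-y)^+e^{(c-c')x}$. This shows that \eqref{U} holds at $c'$. Together with Lemma \ref{lem:limits}, it follows that \eqref{L} holds exactly for the real $c\ge\underline c(I)$, and \eqref{U} exactly for the real $c$ with $0<c\le\overline c(I)$. This gives the equivalence. The last claim is part of Lemma \ref{lem:convex}.
\end{proof}

\subsubsection{Decreasing absolute risk aversion}

\begin{proof}[Proof of Theorem \ref{thm:dara}]
Let $m\in\M[\alpha,\beta]$ and $u(x)=-\int_x^\infty m$. Then $u$ is DARA and $|u|\le m/\alpha$, so $u$ is integrable under every lottery by \eqref{eq:bound}. By \eqref{eq:parts}, condition (i) implies $\int m\Delta\ge0$ for all $m\in\M_0$. Proposition \ref{prop:cone} then gives (iii), and hence (ii).

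Now assume (ii), and let $J$ be an interval of probability one under both lotteries. Then $\Delta=0$ a.e.\ outside the interior of $J$. By Proposition \ref{prop:cone}(iv) and \eqref{eq:parts}, we have $\int u\dd F\ge\int u\dd G$ for every integrable DARA function on $J$. This property implies (i), because a DARA function on $\R$ restricts to one on $J$. Since $J=\R$ is always admissible, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
By Theorem \ref{thm:dara}, (iii) implies (i).

(ii) implies (iii). We first show that the infimum defining $\tau_j$ is attained. Let $t_k\downarrow\tau_j$, where $(\tau_i,t_k)$ is $c_k$-balanced. Passing to a subsequence, we may assume that $i$ is fixed and that $c_k\to c\in[0,\infty]$. The interval $(\tau_i,\tau_j)$ contains $N_j$, so Lemma \ref{lem:limits}(iii) rules out $c=\infty$. By the rest of that lemma, $(\tau_i,\tau_j)$ is $c$-balanced. Tracing the recursion back from $\tau_n$ to $\tau_0$ now yields at most $n$ disjoint balanced intervals whose union contains every $N_j$.

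(i) implies (ii). Take a balanced cover. No member has its left endpoint in some $N_j$, since \eqref{L} would fail for $y$ slightly to the right of that endpoint. Each $N_j$ meets some member $(s,t)$, and so $s\le p_j$. If $t<q_j$, then $(t,q_j)$ would meet another member, whose left endpoint would lie in $N_j$. Hence each $N_j$ is contained in a single member.

Discard the members that contain no $N_j$, and list the others from left to right as $(s_l,t_l)$, $l=1,\dots,r$. There are indices $0=j_0<j_1<\dots<j_r=n$ such that $(s_l,t_l)$ contains $N_j$ exactly when $j_{l-1}<j\le j_l$. In particular, $t_l\in[q_{j_l},p_{j_l+1}]$.

Put $t_0=-\infty$. We show by induction that $\tau_{j_l}$ is defined and that $\tau_{j_l}\le t_l$. This holds for $l=0$. If it holds for $l-1$, then $\tau_{j_{l-1}}\le s_l$, and $\Delta\ge0$ a.e.\ between these two points. Adding a region where $\Delta\ge0$ preserves \eqref{L} and \eqref{U}. So $(\tau_{j_{l-1}},t_l)$ is balanced, which proves the claim for $l$. The case $l=r$ is (ii).
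\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We use the fact that every nonzero, finitely supported signed measure of total mass zero is a positive multiple of a difference of two finitely supported lotteries.

(i) Fix $c_1>\dots>c_n>0$. Choose $F$ and $G$ so that $\Delta$ is a positive multiple of the following function. It vanishes outside $[0,3n)$ and takes the values $1$, $-2e^{c_j}$, $e^{2c_j}$ on the three unit intervals of the block $[3j-3,3j)$, for $j=1,\dots,n$. As in Example \ref{ex:two}, the interior of block $j$ is $c_j$-balanced. So $F$ DARA-dominates $G$.

Let $m\in\M$ have index $c_j$ on block $j$. Then $\int m\Delta=0$. By Lemma \ref{lem:thresholds}, $\int_Im\Delta=0$ for each member $I$ of any balanced cover. Some member meets $(3j-2,3j-1)$, where $\Delta<0$. By Lemma \ref{lem:rigid}, its coefficient must be $c_j$. Hence there are at least $n$ members.

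(ii) Fix an integer $k\ge3$. Put $h=1/k$, $r=k^2$, $x_j=3hj$, and $c_j=A_u(x_j)$. For a DARA function $v$ and $|j|\le r$, define
\[
b_{j,i}=v\big(x_j+(i+1)h\big)-v(x_j+ih)\quad(i=0,1,2),\qquad
\xi_j=e^{-c_jh}\frac{b_{j,0}}{b_{j,1}},\qquad
\zeta_j=e^{c_jh}\frac{b_{j,2}}{b_{j,1}} .
\]
The log-convexity of $v'$ and the Cauchy--Schwarz inequality give $\xi_j\zeta_j\ge1$, so that $\xi_j+\zeta_j\ge2$. Let
\[
Q(v)=\sum_{|j|\le r}b_{j,1}\,(\xi_j+\zeta_j-2)-k^{-4}\,b_{r,1}.
\]
This is a fixed linear combination of finitely many values of $v$, with coefficients summing to zero. It is negative for a DARA function whose risk aversion equals $c_j$ on $[x_j,x_{j+1})$ for each $|j|\le r$. So $Q(v)$ is a positive multiple of $\int v\dd F-\int v\dd G$ for finitely supported lotteries such that $F$ does not DARA-dominate $G$. By hypothesis, $Q(v_k)<0$ for some $v_k\in\mathcal V$.

For $v=v_k$ and each $j$, we have $b_{r,1}\le b_{j,1}$, and therefore $\xi_j+1/\xi_j\le\xi_j+\zeta_j<2+k^{-4}$. This implies $|\log\xi_j|<k^{-2}$. Moreover,
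\[
hA_{v_k}(x_{j+1})\le\log\frac{b_{j,0}}{b_{j,1}}\le hA_{v_k}(x_j).
\]
It follows that $A_{v_k}(x_{j+1})\le c_j+1/k$ and $A_{v_k}(x_j)\ge c_j-1/k$. Since $A_u$ and $A_{v_k}$ are decreasing, for $|x|\le k$ we obtain
\[
A_u(x+3/k)-1/k\le A_{v_k}(x)\le A_u(x-6/k)+1/k .
\]
Letting $k\to\infty$ proves the claim.
\end{proof}

\subsubsection{Relative risk aversion and prudence}

\begin{proof}[Proof of Theorem \ref{thm:drra}]
Let $D(z)=e^z\Delta(e^z)$. For $c>0$, put $p=1-\min\{c,1/2\}$. By Tonelli's theorem,
\[
\int_0^1x^{-c}F(x)\dd x+\int_1^\infty x^{-c}\big(1-F(x)\big)\dd x\le\int\Big(x^{-c}+\frac{x^p}{p}\Big)\dd F(x)<\infty,
\]
and the same holds for $G$. Hence $\int e^{-cz}|D(z)|\dd z=\int_0^\infty x^{-c}|\Delta(x)|\dd x$ is finite, and $D\in\D$. The same bound and \eqref{eq:bound} show that, for $m\in\M_0$, the DRRA function $u(x)=\int_1^xm(\log z)\dd z$ is integrable under $F$ and $G$.

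For any integrable DRRA function $u$, equation \eqref{eq:parts} reads
\[
\int u\dd F-\int u\dd G=\int u'(e^z)D(z)\dd z,
\]
and the last integral converges absolutely. By Proposition \ref{prop:cone}, (i) holds if and only if $D$ has a balanced cover. The substitution $x=e^z$ turns this into (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
For $c>0$, Tonelli's and Fubini's theorems give
\begin{equation}\label{eq:laplace}
\int e^{-cz}|\Delta_n|\le c^{1-n}\int e^{-cx}|\Delta|
\qquad\text{and}\qquad
\int e^{-cz}\Delta_n=c^{1-n}\int e^{-cx}\Delta .
\end{equation}
In particular, $\Delta_n\in\D$.

Let $u\in\mathcal U_n$, and put $v_j=(-1)^{j+1}u^{(j)}$ and $m=v_n$. The functions $v_1,\dots,v_n$ are nonnegative and decreasing, and $v_j'=-v_{j+1}$. Hence $v_2,\dots,v_n$ are integrable near $+\infty$ and tend to zero there. With $b=\lim_{x\to\infty}u'(x)\ge0$, repeated integration gives
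\[
u'(x)=b+\int_x^\infty\frac{(z-x)^{n-2}}{(n-2)!}\,m(z)\dd z .
\]
Suppose that $u$ is integrable under both lotteries. By \eqref{eq:parts} and Tonelli's theorem, $m\Delta_n$ is integrable, and so is $\Delta$ if $b>0$. Moreover,
\begin{equation}\label{eq:higher}
\int u\dd F-\int u\dd G=b\int\Delta+\int m\Delta_n,
\end{equation}
where the first term on the right is absent if $b=0$.

(i) implies (ii). Given $m\in\M[\alpha,\beta]$, let
\[
u(x)=-\int_x^\infty\frac{(z-x)^{n-1}}{(n-1)!}\,m(z)\dd z .
\]
Then $u\in\mathcal U_n$, with $v_n=m$ and $b=0$. Since $|u|\le m/\alpha^n$, it is integrable under both lotteries. By \eqref{eq:higher}, $\int m\Delta_n\ge0$. Proposition \ref{prop:cone} gives (ii).

(ii) implies (i). By Proposition \ref{prop:cone}, the last term in \eqref{eq:higher} is nonnegative, and $\int e^{-cz}\Delta_n\ge0$ for all $c>0$. By \eqref{eq:laplace}, $\int e^{-cx}\Delta\ge0$. If $b>0$, dominated convergence as $c\to0$ gives $\int\Delta\ge0$. So \eqref{eq:higher} is nonnegative.
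\end{proof}

\subsubsection{Portfolio choice}

\begin{proof}[Proof of Proposition \ref{prop:portfolio}]
For $m\in\M$, let $L_f(m)=\int xm(x)f(x)\dd x$, and define $L_g$ in the same way. These integrals converge absolutely, because returns are bounded below and have finite means. In particular, $x(f-\gamma g)\in\D$ for every $\gamma$.

(ii) implies (i). For $\theta\ge0$, the function $x\mapsto u'(\omega+\theta x)$ belongs to $\M$. Proposition \ref{prop:cone} gives $M_f(\theta)\ge\gamma M_g(\theta)$. Thus $M_g(\theta)\ge0$ implies $M_f(\theta)\ge0$, and so $\theta_f\ge\theta_g$.

(i) implies (ii). Let $m\in\M_0$, and consider the investor with $u'=m$ and $\omega=0$. If $L_g(m)=M_g(1)\ge0$, then $\theta_f\ge\theta_g\ge1$. Since $M_f$ is continuous and decreasing, $M_f(1)\ge0$. We have shown that
\begin{equation}\label{eq:sign}
L_g(m)\ge0\ \Longrightarrow\ L_f(m)\ge0\qquad\text{for all }m\in\M_0 .
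\end{equation}
The mean of $g$ is positive, so $L_g(e^{-cx})>0$ for small $c>0$. Hence
\[
\gamma=\inf\big\{L_f(m')/L_g(m'):m'\in\M_0,\ L_g(m')>0\big\}
\]
is finite, and it is nonnegative by \eqref{eq:sign}.

We claim that $L_f(m)\ge\gamma L_g(m)$ for all $m\in\M_0$. If $L_g(m)\ge0$, this follows from the definition of $\gamma$ and from \eqref{eq:sign}. If $L_g(m)<0$, take $m'\in\M_0$ with $L_g(m')>0$. The function $L_g(m')\,m-L_g(m)\,m'$ belongs to $\M_0$, and $L_g$ vanishes on it. By \eqref{eq:sign},
\[
L_f(m)\ge L_g(m)\,\frac{L_f(m')}{L_g(m')} .
\]
Letting the ratio tend to $\gamma$ proves the claim. Proposition \ref{prop:cone}, applied to $D(x)=x(f(x)-\gamma g(x))$, now gives (ii).
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Arrow, K. J. (1965): \emph{Aspects of the Theory of Risk-Bearing}, Helsinki: Yrj\"o Jahnssonin S\"a\"ati\"o.
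\item Bawa, V. S. (1975): ``Optimal rules for ordering uncertain prospects,'' \emph{Journal of Financial Economics}, 2, 95--121.
\item Beiglb\"ock, M. and N. Juillet (2016): ``On a problem of optimal transport under marginal martingale constraints,'' \emph{Annals of Probability}, 44, 42--106.
\item Denuit, M. and L. Liu (2014): ``Decreasing higher-order absolute risk aversion and higher-degree stochastic dominance,'' \emph{Theory and Decision}, 76, 287--295.
\item Dinkelbach, W. (1967): ``On nonlinear fractional programming,'' \emph{Management Science}, 13, 492--498.
\item Fishburn, P. C. and R. G. Vickson (1978): ``Theoretical foundations of stochastic dominance,'' in \emph{Stochastic Dominance}, ed.\ by G. A. Whitmore and M. C. Findlay, Lexington Books.
\item Gollier, C. (1995): ``The comparative statics of changes in risk revisited,'' \emph{Journal of Economic Theory}, 66, 522--535.
\item Gollier, C. and M. S. Kimball (2018): ``New methods in the classical economics of uncertainty: Comparing risks,'' \emph{Geneva Risk and Insurance Review}, 43, 5--23.
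\item Hadar, J. and W. R. Russell (1969): ``Rules for ordering uncertain prospects,'' \emph{American Economic Review}, 59, 25--34.
\item Hanoch, G. and H. Levy (1969): ``The efficiency analysis of choices involving risk,'' \emph{Review of Economic Studies}, 36, 335--346.
\item Hollifield, B. and A. Kraus (2009): ``Defining bad news: Changes in return distributions that decrease risky asset demand,'' \emph{Management Science}, 55, 1227--1236.
\item Kimball, M. S. (1993): ``Standard risk aversion,'' \emph{Econometrica}, 61, 589--611.
\item Meyer, J. (1977): ``Choice among distributions,'' \emph{Journal of Economic Theory}, 14, 326--336.
\item Myerson, R. B. (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
\item Post, T. (2016): ``Standard stochastic dominance,'' \emph{European Journal of Operational Research}, 248, 1009--1020.
\item Post, T., Y. Fang, and M. Kopa (2015): ``Linear tests for decreasing absolute risk aversion stochastic dominance,'' \emph{Management Science}, 61, 1615--1629.
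\item Pratt, J. W. (1964): ``Risk aversion in the small and in the large,'' \emph{Econometrica}, 32, 122--136.
\item Rothschild, M. and J. E. Stiglitz (1970): ``Increasing risk: I. A definition,'' \emph{Journal of Economic Theory}, 2, 225--243.
\item Vickson, R. G. (1975a): ``Stochastic dominance for decreasing absolute risk aversion,'' \emph{Journal of Financial and Quantitative Analysis}, 10, 799--811.
\item Vickson, R. G. (1975b): ``Stochastic dominance tests for decreasing absolute risk aversion. I. Discrete random variables,'' \emph{Management Science}, 21, 1438--1446.
\item Vickson, R. G. (1977): ``Stochastic dominance tests for decreasing absolute risk-aversion II: General random variables,'' \emph{Management Science}, 23, 478--489.
\item Whitmore, G. A. (1970): ``Third-degree stochastic dominance,'' \emph{American Economic Review}, 60, 457--459.
\end{list}

\end{document}
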